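\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\DeclareMathOperator{\cc}{cc}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \textit{#2}\par\medskip}
\title{\textbf{Edge Clique Cover of Graphs with Independence Number Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cc(G)$ be the least number of cliques needed to cover the edges of a graph $G$. Chen et al.\ asked whether $\cc(G)\le n$ for every claw-free graph on $n$ vertices. Javadi and Hajebi proved this for connected graphs with independence number at least three, and conjectured it for independence number two. We disprove the conjecture: there is a constant $\gamma>0$ such that, for every large $n$, some $n$-vertex graph $G$ with independence number two has $\cc(G)\ge(1+\gamma)n$. Hence the question of Chen et al.\ has a negative answer. We also improve the upper bound for these graphs from $2n-\Omega(\sqrt{n\log n})$ to $2n-\Omega(n/\log n)$.
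\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A \textit{clique covering} of a graph $G$ is a collection of cliques such that both ends of each edge lie in a common member. The minimum size of such a collection is the \textit{clique cover number} $\cc(G)$. We write $\alpha(G)$ for the maximum size of a stable set, and call $G$ \textit{claw-free} if it has no induced $K_{1,3}$. Every graph with $\alpha(G)\le2$ is claw-free.

Chen et al.\ \cite{chen} showed that $\cc(G)\le n$ for every quasi-line graph on $n$ vertices, and asked whether this extends to all claw-free graphs. Javadi and Hajebi \cite{JH} proved the bound for connected claw-free graphs with $\alpha(G)\ge3$ and found the cases of equality. They left the case $\alpha(G)\le2$ as a conjecture, which Nguyen, Scott, Seymour and Thomass\'e \cite{NSST} describe as long-standing. The best general bounds known to us in that case are due to Charbit et al.\ \cite{charbit}. They showed that $\cc(G)$ is at most $2n-\Omega(\sqrt{n\log n})$ and at most $n+\delta(G)$, where $\delta(G)$ is the minimum degree, and that its fractional version is at most $3n/2$. Our main result is that the conjecture fails by a linear amount.

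\begin{thm}\label{thm:main}
There is a constant $\gamma>0$ such that, for every sufficiently large $n$, there is a connected graph $G$ on $n$ vertices with $\alpha(G)=2$ and $\cc(G)\ge(1+\gamma)n$.
\end{thm}

This settles the question of Chen et al. It shows that the hypothesis $\alpha(G)\ge3$ in the theorem of Javadi and Hajebi cannot be dropped, even if $n$ is replaced by $n+o(n)$. They also asked whether $2\cc(G)\le n\,\alpha(G)$ always holds. That was refuted in \cite{NSST} by graphs with $\alpha(G)\le3$ and superlinear clique cover number. By Theorem~\ref{thm:main}, it already fails for $\alpha(G)=2$.

In the other direction, we prove the following.

\begin{thm}\label{thm:upper}
If $n$ is sufficiently large and $G$ is a graph on $n$ vertices with $\alpha(G)\le2$, then $\cc(G)\le 2n-n/(600\ln n)$.
\end{thm}

Together with \cite{JH}, this gives the same bound for all large connected claw-free graphs. Our two theorems do not determine the best constant. The value of $\gamma$ given by the proof is very small, and our construction cannot give a ratio above $3/2$ (see the end of Section~\ref{sec:upper}). The following remains open.

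\begin{qst}
Are there graphs $G$ on $n$ vertices with $\alpha(G)=2$ and $\cc(G)=(2-o(1))n$?
\end{qst}

Section~\ref{sec:structure} describes the counterexamples. In Section~\ref{sec:outline} we state two auxiliary theorems and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:cross} and~\ref{sec:block}. Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}.

\subsection{Notation and terminology}

We work with complements. A \textit{stable cover} of a graph $H$ is a collection of stable sets such that every two distinct nonadjacent vertices lie in a common member. Its minimum size is $\cc(\overline H)$, and $\alpha(\overline H)\le2$ exactly when $H$ is triangle-free.

We write $N(u)$ and $N[u]$ for open and closed neighbourhoods, $N(X)$ and $N[X]$ for their unions over $u\in X$, and $[h]$ for $\{1,\dots,h\}$. Families of sets may have repeated members. A \textit{cycle} of length $k\ge2$ in a hypergraph consists of distinct edges $e_1,\dots,e_k$ and distinct vertices $v_1,\dots,v_k$ with $v_i,v_{i+1}\in e_i$, where indices are read modulo $k$.

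\section{Structure of the counterexamples}\label{sec:structure}

We join two copies of a graph $\Gamma$ of bounded degree by random edges. The graph $\Gamma$ is obtained by placing a fixed graph on each edge of a hypergraph of large girth, a device familiar from Ne\v set\v ril and R\"odl \cite{NR}. The first lemma is a standard use of the deletion method of Erd\H os \cite{erdos}.

\begin{lem}\label{lem:Y}
For every $h$ there is $d_h\ge1$ such that, for every $g$, there is an $h$-colourable graph $Y_h$ with girth greater than $g$, maximum degree at most $d_h$, and $\alpha(Y_h)\le3|V(Y_h)|/h$.
\end{lem}

\begin{proof}
We may assume $h\ge4$. Take $h$ parts of large size $N$, and join vertices in different parts independently with probability $2h/N$. A set of $3N$ vertices spans at least $6hN$ edges in expectation, and so spans fewer than $hN$ with probability at most $e^{-2hN}$. With high probability, therefore, every such set spans at least $hN$ edges.

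Put $d_h=40h^4$. Delete the edges that lie in a cycle of length at most $g$ or have an end of degree greater than $d_h$. The expected number of deleted edges is at most $hN/10+O(1)$. So in some outcome every set of $3N$ vertices still spans an edge.
\end{proof}

Consider a hypergraph on $K$ vertices, a set $U$ of vertices, and sets $\Phi(u)\ni u$ for $u\in U$. An edge $e\subseteq U$ is \textit{$\Phi$-generic} if the sets $\Phi(u)$, $u\in e$, are pairwise disjoint and no other edge meets two of them.

\begin{lem}\label{lem:hyper}
For all $r\ge2$, $\delta\in(0,1)$ and $D\ge1$ there is $\Delta_0$ such that, for all large $K$, there is an $r$-uniform hypergraph on $K$ vertices with maximum degree at most $\Delta_0$, no cycle of length at most $\ln\ln K$, and the following property. Whenever $|U|\ge\delta K$, each $\Phi(u)$ has size at most $D$, and each vertex lies in at most $K^{1/3}$ of the sets $\Phi(u)$, there are at least $K$ edges that are $\Phi$-generic.
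\end{lem}

\begin{proof}
Put $M=\lceil128D/\delta^r\rceil$, and choose $m=MK$ independent uniformly random $r$-tuples of vertices. By the Chernoff bound, with high probability every $U$ with $|U|\ge\delta K$ contains at least $\delta^rm/2$ tuples.

Fix $U$ and $\Phi$. Call a tuple $(u_1,\dots,u_r)\in U^r$ \textit{spoiled} if, for some $p\ne q$, the sets $\Phi(u_p)$ and $\Phi(u_q)$ intersect or another tuple meets both. Suppose at least $\delta^rm/4$ tuples are spoiled. A random split of the indices shows that, for some $S\subseteq[m]$, at least $\delta^rm/16$ tuples indexed by $S$ are spoiled without the help of another tuple indexed by $S$.

Fix $S$ and expose the tuples not indexed by $S$. At most $DK^{4/3}+mr^2K^{2/3}$ ordered pairs $(u_p,u_q)$ can now cause such spoiling. So it affects the tuples indexed by $S$ independently, each with probability at most $K^{-1/4}$. Hence the supposition has probability at most $4^mK^{-\delta^rm/64}\le4^mK^{-2DK}$. There are at most $2^K(K+1)^{DK}$ choices of $U$ and $\Phi$. Thus, with high probability, each choice has at least $\delta^rm/4$ unspoiled tuples inside $U$.

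Put $\Delta_0=\lceil100r^2M/\delta^r\rceil$. Delete each tuple that repeats a vertex, lies in a cycle of length at most $\ln\ln K$, or contains a vertex belonging to more than $\Delta_0$ tuples. The expected number of deleted tuples is at most $\delta^rm/100+o(K)$. So in some outcome at most $\delta^rm/8$ are deleted, and at least $\delta^rm/8\ge K$ generic edges remain for every $U$ and $\Phi$.
\end{proof}

Let $\Lambda$ be a graph on $r$ vertices. A \textit{$(\Lambda,\delta,D)$-graph} $\Gamma$ is obtained from a hypergraph as in Lemma~\ref{lem:hyper} by placing a copy of $\Lambda$ on each edge. We call the edges of the hypergraph \textit{cells}.

Suppose $\Lambda$ has maximum degree at most $d$ and girth greater than $g$, and $K$ is large. Then each cell induces a copy of $\Lambda$, and $\Gamma$ has maximum degree at most $d\Delta_0$ and girth greater than $g$. Also, every set of at most $\ln\ln K$ vertices induces a $d$-degenerate graph. Indeed, in any nonempty such set, some vertex lies in at most one cell that contains another vertex of the set.

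Now let $\Gamma$ be triangle-free, and take two disjoint copies of it on vertex sets $A$ and $A'$, the \textit{sides}. Two pairs in $A\times A'$ are \textit{neighbouring} if they agree in one coordinate and are adjacent in $\Gamma$ in the other. Choose $\Omega\subseteq A\times A'$ uniformly at random. Add as edges those members of $\Omega$ that have no neighbouring member in $\Omega$, and call the resulting graph $H(\Gamma)$. No two added edges are neighbouring, so $H(\Gamma)$ is triangle-free.

\section{Outline of the proofs}\label{sec:outline}

A stable set of $H(\Gamma)$ that covers many pairs between the sides is small on one side. We will show that a stable cover needs about $K$ sets of one kind on each side, which play the part of the neighbourhoods of vertices in $\Gamma$. It also needs a linear number of further sets that meet one side in a bounded number of vertices. If either requirement fails, we find a bounded pattern of edges between the sides that leaves a pair uncovered, and this pattern occurs many times in $H(\Gamma)$.

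Let $\J$ be a family of stable sets of $\Gamma$. For each $J\in\J$, fix a vertex $v(J)$ with the maximum number of neighbours in $J$. An \textit{$h$-blocker} for a set $X\subseteq V(\Gamma)$ is a sequence $(B_1,\dots,B_h)$ of pairwise disjoint stable sets of $\Gamma$, all disjoint from $X$. An \textit{incidence} is a pair $(J,u)$ with $J\in\J$ and $u\in J\cap X$. It is \textit{open} if $J$ is disjoint from some $B_i$.

\begin{thm}\label{thm:block}
For every $\eps\in(0,1)$ and $h_0$ there are $h_1$ and $s$; then for every $d\ge1$ there is $g$; and then for every graph $\Lambda$ with at least two vertices, maximum degree at most $d$ and girth greater than $g$ there is $D_*$, such that the following holds for all fixed $\delta\le\eps/2$, $D\ge D_*$ and $\ell$, and all large $K$.

Let $\Gamma$ be a $(\Lambda,\delta,D)$-graph on $K$ vertices, and let $U$ be a set of at least $\eps K$ vertices. Let $\J$ be a family of at most $3K$ stable sets of size at most $\ell$, with each vertex in at most $\ell$ members. Then there are an integer $h$ with $h_0\le h\le h_1$ and $K$ cells inside $U$ with the following property. Every nonempty subset $X$ of one of these cells has an $h$-blocker whose open incidences can be divided into three classes:
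\begin{itemize}
\item[\rm(a)] incidences $(J,u)$ with $|J|\le s$, at most $h/10$ of them for each $u\in X$;
\item[\rm(b)] incidences $(J,u)$ with $|J|>h_0$ and $v(J)\in N(u)\cap X$;
\item[\rm(c)] fewer than $|X|$ further incidences.
\end{itemize}
\end{thm}

Given $r$ and $\lambda\ge1$, an \textit{$(h,h')$-probe} consists of a nonempty set $X$ of at most $r$ vertices, a proper colouring $\varphi:X\to[h']$ of $\Gamma[X]$, and an $h$-blocker $(B_i)$ for $X$ with $|B_i|\le r\lambda$ for all $i$. Its \textit{support} is $N[X\cup\bigcup_iB_i]$, taken in $\Gamma$. An $(h,h')$-probe $(X,\varphi,(B_i))$ in $A$ and an $(h',h)$-probe $(Y,\psi,(B'_i))$ in $A'$ form a \textit{realized pair} if the following hold in $H(\Gamma)$:
\begin{itemize}
\item there is no edge between $X$ and $Y$;
\item each $y\in Y$ is adjacent to all of $B_{\psi(y)}$, and each $u\in X$ is adjacent to all of $B'_{\varphi(u)}$.
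\end{itemize}
For $I\subseteq A\cup A'$, put $t(I)=\min\{|I\cap A|,|I\cap A'|\}$.

\begin{thm}\label{thm:cross}
For all $\Delta$ and $r$ there are $\kappa\in(0,1)$ and $C\ge1$ with the following property. Fix $h,h'$, $\lambda\ge1$ and $\ell\ge1/\kappa$. If $\Gamma$ is triangle-free, with $K$ vertices and maximum degree at most $\Delta$, then the following hold with probability tending to one as $K\to\infty$.
\begin{itemize}
\item[\rm(i)] Every stable set $I$ of $H(\Gamma)$ with $t(I)>\ell$ contains at most $3\ell e^{-\kappa\ell}K$ pairs of $A\times A'$.
\item[\rm(ii)] Take any $\lceil K/\ell^4\rceil$ $(h,h')$-probes in $A$ with pairwise disjoint supports, and any $\lceil K/\ell^4\rceil$ $(h',h)$-probes in $A'$ with pairwise disjoint supports. Then they form at least $2^{-C\lambda-1}\ell^{-8}K^2$ realized pairs.
\end{itemize}
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We choose three sets of parameters for Theorem~\ref{thm:block}.
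\begin{itemize}
\item The \textit{first} is $(1/4,1)$. Let $s_*\ge1$ be the resulting value of $s$, and put $\eps=1/(16s_*)$.
\item The \textit{second} is $(\eps,\max\{s_*,100\})$. With $h_1$ the resulting value, put $d_*=\max_{h\le h_1}d_h$.
\item The \textit{third} is $(1/4,200d_*)$.
\end{itemize}
Let $\bar h$ be the largest of the three values of $h_1$, let $d=\max_{h\le\bar h}d_h$, and let $g\ge3$ be at least each of the three resulting values of $g$. Let $\Lambda$ be the disjoint union of the graphs $Y_h$, $h\le\bar h$, of Lemma~\ref{lem:Y}, and put $r=|V(\Lambda)|$. Let $D$ be the largest of the three values of $D_*$. Let $\Gamma$ be a $(\Lambda,\eps/2,D)$-graph on $K$ vertices, and put $\Delta=d\Delta_0$.

Take $\kappa$ and $C$ from Theorem~\ref{thm:cross}, and put $\eta=\kappa/(2C)$ and $k=\lceil6/(\eta\eps)\rceil$. Let $\ell_0$ be large in terms of all these constants, and put $\ell_i=k^i\ell_0$. Finally, let $K$ be large. Fix an outcome $H=H(\Gamma)$ satisfying Theorem~\ref{thm:cross} for all $h,h'\le\bar h$ and all $\ell\in\{\ell_1,\dots,\ell_k\}$, with $\lambda=\eta\ell$.

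Let $\mathcal S$ be a stable cover of $H$. We show that $|\mathcal S|\ge2K+K/(4s_*)$, so we may assume $|\mathcal S|\le3K$. For some $i\in[k]$, at most $3K/k$ members $I$ satisfy $\ell_{i-1}<t(I)\le\ell_i$. Put $\ell=\ell_i$ and $\lambda=\eta\ell$, and call $I\in\mathcal S$ \textit{narrow} if $t(I)\le\ell$. Then
\[
\sum_{I\text{ narrow}}t(I)\le 6K\ell/k\le\eps\lambda K.
\]
Assign each narrow set to one side on which $t(I)$ is attained. Call a vertex \textit{popular} if it lies in more than $\lambda$ sets assigned to its own side. There are at most $\eps K$ popular vertices. For each set $I$ assigned to $A$, put the set of unpopular vertices of $I\cap A$ into a family $\J$. Define $\J'$ in the same way on $A'$. Both families satisfy the hypotheses of Theorem~\ref{thm:block}, and $|\J|+|\J'|\le|\mathcal S|$.

In any blocker for $X$, we may keep just one vertex of each $B_i$ from each member of the family that meets both $X$ and $B_i$. This creates no new open incidence, and gives $|B_i|\le r\lambda$. We always trim blockers in this way.

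\step{1}{Let $h,h'\le\bar h$. Suppose that each of $K$ cells in $A$ contains the set $X$ of an $(h,h')$-probe, and each of $K$ cells in $A'$ contains the set $Y$ of an $(h',h)$-probe. Suppose the blockers are trimmed and these cells contain no popular vertex. Then two of the probes satisfy
\[
|X||Y|\le o(X)\,\alpha(\Gamma[Y])+o(Y)\,\alpha(\Gamma[X]),
\]
where $o(X)$ and $o(Y)$ count their open incidences with $\J$ and $\J'$, respectively.}

On either side, each set $X\cup\bigcup_iB_i$ has at most $r+\bar hr\lambda$ vertices, and each vertex lies in at most $\Delta_0(1+\lambda\ell)$ of these sets. Since $\ell$ is large, each support meets at most $\ell^4$ supports, itself included. So we can select $\lceil K/\ell^4\rceil$ probes with pairwise disjoint supports on each side.

By Theorem~\ref{thm:cross}(ii), these form at least $\frac12e^{-\kappa\ell/2}\ell^{-8}K^2$ realized pairs, and the corresponding sets $X\times Y$ are disjoint. By Theorem~\ref{thm:cross}(i), the members of $\mathcal S$ that are not narrow cover at most $9\ell e^{-\kappa\ell}K^2$ pairs of $A\times A'$, which is a smaller number. Hence there is a realized pair of probes for which narrow sets cover all of $X\times Y$.

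Suppose a set $I$ assigned to $A$ contains $u\in X$ and $y\in Y$, and let $J\in\J$ correspond to $I$. Then $u\in J$. Also $J$ is disjoint from $B_{\psi(y)}$, since $I$ is stable. So $(J,u)$ is open. As $I\cap Y$ is stable, this incidence accounts for at most $\alpha(\Gamma[Y])$ pairs $(u,y)$. The same argument applies to $A'$, and (1) follows.

\step{2}{One of $\J,\J'$ has at least $K/(2s_*)$ members of size at most $s_*$.}

Suppose not. Then each side has at least $K/2-\eps K\ge K/4$ unpopular vertices that lie in no member of size at most $s_*$. Apply Theorem~\ref{thm:block} to these vertices on each side, with the first parameters, and let $X$ be a single vertex of each cell obtained. All three classes of open incidences are empty. Keeping only $B_1$ gives $(1,1)$-probes with no open incidences, contrary to (1). Thus (2) holds.

\step{3}{Each of $\J,\J'$ has at least $(1-2\eps)K$ members of size greater than $s_*$.}

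Suppose this fails for $\J$. Let $U$ be the set of unpopular vertices of $A$ that are not $v(J)$ for any $J\in\J$ with $|J|>s_*$. Then $|U|\ge\eps K$. Let $U'$ be the set of unpopular vertices of $A'$ that equal $v(J)$ for at most six members $J$ of $\J'$. Then $|U'|\ge K/4$.

Apply Theorem~\ref{thm:block} to $U$ with the second parameters, obtaining $h\ge100$ with $d_h\le d_*$. Apply it to $U'$ with the third parameters, obtaining $h'\ge200d_*$. In each cell obtained in $A$, let $X$ be the copy of $Y_{h'}$, properly coloured with $h'$ colours. In each cell obtained in $A'$, let $Y$ be the copy of $Y_h$, properly coloured with $h$ colours. With the blockers supplied by the theorem, these are probes as in (1).

In $A$, class (b) is empty by the choice of $U$. In $A'$, class (b) has at most $6d_*|Y|$ incidences. Hence the right side of the inequality in (1) is at most
\[
\Big(\frac h{10}+1\Big)|X|\cdot\frac{3|Y|}h+\Big(\frac{h'}{10}+1+6d_*\Big)|Y|\cdot\frac{3|X|}{h'}<|X||Y|.
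\]
This contradiction proves (3).

\medskip
By (2) and (3),
\[
|\mathcal S|\ge2(1-2\eps)K+\frac K{2s_*}=2K+\frac K{4s_*}.
\]
Take $K=\lfloor n/2\rfloor$, add an isolated vertex to $H$ if $n$ is odd, and let $G$ be the complement. Then $\alpha(G)=2$, and $\cc(G)\ge(1+\gamma)n$ with $\gamma=1/(10s_*)$ when $n$ is large. Finally, $G$ is connected, since otherwise it would be a disjoint union of two cliques.
\end{proof}

\section{The random edges}\label{sec:cross}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cross}]
Put $\kappa=2^{-2\Delta-1}/(\Delta^2+1)$ and $C=(4\Delta+3)r^2$. Partition $V(\Gamma)$ into $\Delta^2+1$ classes so that any two vertices in the same class are at distance at least three.

(i) Let $J\subseteq A$ and $y\in A'$. Each pair $(a,y)$ is an edge with probability at least $2^{-2\Delta-1}$, and these events are independent as $a$ ranges over one class. So $y$ has no neighbour in $J$ with probability at most $e^{-\kappa|J|}$. The latter events are independent as $y$ ranges over one class.

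A sum of independent indicators with mean $\mu$ exceeds $2\mu+z$ with probability at most $2^{-z}$. Apply this in each class with $z=K^{1/4}$, and put $L=\lceil\kappa^{-1}\ln K\rceil$. A union bound shows that, with high probability, for every $J$ of size at most $L$ on either side, at most $2Ke^{-\kappa|J|}+K^{1/3}$ vertices of the other side have no neighbour in $J$.

Now let $I$ be stable, with $t=t(I)>\ell$. If $t\le L$, then $I$ contains at most $2Kte^{-\kappa t}+LK^{1/3}$ pairs of $A\times A'$. If $t>L$, then $I$ has at most $2+K^{1/3}$ vertices on each side. Since $te^{-\kappa t}$ decreases for $t\ge1/\kappa$, (i) follows.

(ii) For two probes, let $P$ consist of the pairs $(b,y)$ with $y\in Y$ and $b\in B_{\psi(y)}$, and the pairs $(u,b')$ with $u\in X$ and $b'\in B'_{\varphi(u)}$. The definitions of a blocker and a proper colouring imply that no two members of $P$ are neighbouring, and that $P$ is disjoint from $X\times Y$.

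The probes are realized if $\Omega$ contains $P$, avoids $X\times Y$, and avoids every pair neighbouring a member of $P$. This event prescribes at most $C\lambda$ pairs, all in the product of the two supports. So, for two fixed lists of probes as in (ii), these events are independent and each has probability at least $2^{-C\lambda}$. By the Chernoff bound, the conclusion fails with probability $e^{-\Omega(K^2)}$. There are only $K^{O(K)}$ choices for the two lists, so (ii) follows.
\end{proof}

\section{Blockers}\label{sec:block}

In this section we prove Theorem~\ref{thm:block}. The difficulty is that one vertex put into $B_i$ may be adjacent to most of a stable set $J$, and so prevent $B_i$ from meeting $J$. We therefore measure $J$ by its subsets on which this cannot happen.

Let $\Gamma$ have girth greater than eight, let $J$ be a stable set, and let $c\ge121$ be an integer. A \textit{hub} of $J$ is a vertex with more than $120c$ neighbours in $J$. A vertex $u$ \textit{touches} $J$ if $u\in J$ or $u$ is a hub of $J$. Given such a vertex $u$, call $w$ \textit{free} if $u\in J$ and $w\in N(u)$. A set $P\subseteq J\setminus N[u]$ is \textit{spread} if every vertex that is not free has at most $c$ neighbours in $P$. Let $\nu_c(J,u)$ be the maximum size of a spread set.

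\begin{lem}\label{lem:count}
The following hold.
\begin{itemize}
\item[\rm(i)] For every integer $x\ge0$, at most $5(x+1)^4$ vertices $u$ touching $J$ have $\nu_c(J,u)\le x$.
\item[\rm(ii)] If $\nu_c(J,u)\le60c$ for some $u$ touching $J$, then $J$ has at most $7201$ hubs. If in addition it has none, then $|J|\le10^6c$.
\item[\rm(iii)] Put $c_j=j2^j$, and let $n_j(J)$ be the number of $u\in J$ with $\nu_{c_j}(J,u)\le60c_j$. Then $\sum_{j\ge5}n_j(J)/c_j\le10^6$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $u_0$ touches $J$ and $\nu_c(J,u_0)\le x$. Let $P$ be a largest spread set for $u_0$, and put $Q=P\cup(J\cap\{u_0\})$. Let $Z$ consist of $u_0$ and the vertices that are not free and have exactly $c$ neighbours in $P$. By the maximality of $P$, and since two vertices have at most one common neighbour,
\begin{equation}\label{eq:pieces}
J\subseteq Q\cup N(Z),\qquad|Q|\le x+1,\qquad|Z|\le1+\frac{x(x-1)}{c(c-1)}.\tag{$*$}
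\end{equation}
Also, if $u\in J$ and $w\in N(u)$, then $(N(w)\cap J)\setminus\{u\}$ is spread for $u$. Hence
\begin{equation}\label{eq:own}
|N(w)\cap J|\le\nu_c(J,u)+1.\tag{$**$}
\end{equation}

(i) Here $|Z|\le(x+1)^2$. By \eqref{eq:pieces} and \eqref{eq:own}, at most $(x+1)(1+|Z|)\le2(x+1)^3$ vertices $u\in J$ have $\nu_c(J,u)\le x$. A hub outside $Z$ has two neighbours in $J$. So it is the only interior vertex outside $J$ on some path of length at most four between two vertices of $Q\cup Z$. By the girth assumption, each pair of ends has at most one such path. Thus $J$ has at most $|Z|+\binom{|Q\cup Z|}2\le3(x+1)^4$ hubs.

(ii) For $x=60c$ we have $|Z|\le7201$. A vertex outside $Z$ has at most $|Q|+|Z|\le120c$ neighbours in $J$, so all hubs lie in $Z$. If there are none, then $|J|\le|Q|+120c|Z|\le10^6c$.

(iii) Use \eqref{eq:pieces} with $c=c_j$ and $x=60c_j$, for the least $j\ge5$ with $n_j(J)>0$. It covers $J$ by at most $7202$ pieces, namely $Q$ and the sets $N(w)\cap J$ for $w\in Z$. If a piece contains a vertex counted by some $n_i(J)$, then its size is at most $61c_i$. This follows from the minimality of $j$ for $Q$, and from \eqref{eq:own} for the other pieces. As $c_{i+1}\ge2c_i$, each piece contributes at most $122$ to the sum.
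\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:block}]
Choose $j_0$ large in terms of $\eps$ and $h_0$, and then $j_1$ with $\sum_{j=j_0}^{j_1}1/j\ge6\cdot10^8/\eps$. Put $h_1=2^{j_1}$, $\bar c=c_{j_1}$ and $s=10^6\bar c$. Given $d$, choose an integer $T\ge60\bar c$ such that
\begin{equation}\label{eq:T}
dh_1^2x^6\exp\big(-x/(4\bar cdh_1)^2\big)<\tfrac12\qquad\text{for all }x\ge T.\tag{$\dagger$}
\end{equation}
Put $T_1=4\bar ch_1^2T^6$ and $g=h_1T_1^7$. Given $\Lambda$ with $r$ vertices, put $T_2=2rT_1$ and $D_*=1+h_1T_2^7$. Let $\Gamma,U,\J$ be as in the theorem.

By Lemma~\ref{lem:count}(iii),
\[
\sum_{j=j_0}^{j_1}\frac1j\cdot\frac{\sum_{J\in\J}n_j(J)}{2^j}\le3\cdot10^6K.
\]
So some $j\in[j_0,j_1]$ satisfies $\sum_Jn_j(J)\le\eps2^jK/200$. Fix this $j$, and put $h=2^j$, $c=jh$ and $\nu=\nu_c$.

A pair $(J,u)$ with $u$ touching $J$ is \textit{light} if $\nu(J,u)\le60c$. By the choice of $j$ and Lemma~\ref{lem:count}(ii), there are at most $\eps hK/200+3\cdot7201K\le\eps hK/100$ light pairs. By Lemma~\ref{lem:count}(i), for each $J$ the sum of $(1+\nu(J,u))^{-6}$ over all $u$ touching $J$ is less than $9$. Call $u\in U$ \textit{good} if it is in at most $h/10$ light pairs and
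\[
\sum_{J\text{ touched by }u}(1+\nu(J,u))^{-6}\le270/\eps.
\]
By Markov's inequality, there are at least $\eps K/2$ good vertices.

Let $u$ be good and touch $J$. We call $(J,u)$ \textit{exempt} in two cases: if it is light and $J$ has no hub, or if $u\notin J$ and $u=v(J)$. Let $R(u)$ consist of $N[u]$ and the vertices $v(J)$ for which $(J,u)$ is light and not exempt. Thus $|R(u)\setminus N[u]|\le h/10$.

\step{1}{For each good $u$, every pair $(J,u)$ that is not exempt has a \emph{witness} $P\subseteq J\setminus R(u)$ with the following properties. We have $|P|\ge30c$, every vertex outside $R(u)$ has at most $c$ neighbours in $P$, and $P$ is spread if $|P|>60c$. Moreover, $\sum|P|^{-6}\le h$, where the sum is over the witnesses at $u$.}

If $(J,u)$ is light, then $v(J)$ is a hub different from $u$, and it has at most one neighbour in $J\cap N[u]$. Let $P$ consist of $60c$ neighbours of $v(J)$ in $J\setminus R(u)$. Every vertex other than $v(J)$ has at most one neighbour in $P$.

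If $(J,u)$ is not light, let $P$ be a largest spread set with the vertices of $R(u)$ removed. Then $|P|\ge\nu(J,u)-h/10\ge\nu(J,u)/2$. In both cases $1+\nu(J,u)\le3|P|$, so the sum is at most $3^6\cdot270/\eps\le h$. Thus (1) holds.

\medskip
In particular, at most $hx^6$ witnesses at $u$ have size at most $x$. Also, for any nonnegative function $f$, the sum of $f(|P|)$ over these witnesses is at most $h\max_P|P|^6f(|P|)$.

Given disjoint stable sets $B_1,\dots,B_h$, call a vertex \textit{$i$-available} if it has no neighbour in $B_i$ and lies in no $B_{i'}$ with $i'\ne i$.

\step{2}{For each good $u$ there are disjoint stable sets $B_1(u),\dots,B_h(u)$, with at most $h^2T^6$ vertices in total, all taken from witnesses at $u$ of size at most $T$, such that for every $i$:
\begin{itemize}
\item each witness at $u$ of size at most $T$ meets $B_i(u)$;
\item each larger witness $P$ at $u$ has at least $|P|/(4ch)$ vertices that are $i$-available.
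\end{itemize}}

Let $W$ be the union of the witnesses at $u$ of size at most $T_1$. Since $|W|\le g$, the graph $\Gamma[W]$ is a forest. Root each component, and give the vertices independent uniform labels from $[h]$. A vertex receives its label as its \textit{colour}, unless it has a parent with the same label. The colour classes are disjoint stable sets.

Let $P$ be a witness of size at most $T_1$. Group its vertices by their parents, with each root in a group of its own. By (1), each group has size at most $c$. Since $P$ is stable, the colours in different groups are independent. A group of size $t$ misses a given colour with probability at most
\[
\phi(t)=\frac1h+\Big(1-\frac1h\Big)^{t+1}.
\]
The function $\phi$ is log-convex, with $\phi(0)=1$ and $\phi(c)\le2/h\le2^{-j/2}$. Hence $\phi(t)\le2^{-t/(2h)}$ for $0\le t\le c$, and $P$ misses a given colour with probability at most $2^{-|P|/(2h)}$. The probability that some such witness misses some colour is therefore at most
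\[
h^2\max_{x\ge30c}x^62^{-x/(2h)}=h^2(30jh)^6h^{-15}<\tfrac12.
\]

Now suppose $T<|P|\le T_1$, and choose one vertex from each group. These are at least $|P|/c$ vertices, and they receive colour $i$ independently, each with probability at least $1/(2h)$. So $P$ has fewer than $|P|/(4ch)$ vertices of colour $i$ with probability at most $\exp(-|P|/(16ch))$. By \eqref{eq:T}, the sum of these probabilities over $P$ and $i$ is less than $1/2$.

Fix a labelling in which none of these events occurs. Let $B_i(u)$ consist of one vertex of colour $i$ from each witness of size at most $T$. All vertices of colour $i$ are $i$-available, which settles the witnesses of size at most $T_1$. A larger witness $P$ has at most $(c+1)h^2T^6\le T_1/2$ vertices in $N[\bigcup_iB_i(u)]$. Its other vertices are $i$-available for every $i$. Thus (2) holds.

\medskip
For a good vertex $u$, let $\Phi(u)$ consist of $u$ and all witnesses at $u$ of size at most $T_2$. Then $|\Phi(u)|\le D_*$. The number of sets $\Phi(u)$ containing a given vertex is bounded independently of $K$. So Lemma~\ref{lem:hyper} gives $K$ cells that consist of good vertices and are $\Phi$-generic.

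Let $X$ be a nonempty subset of one such cell $e$. For distinct $u,u'\in e$, genericity implies that $\Phi(u)\setminus\{u\}$ is disjoint from $\Phi(u')$ and has no neighbour in it. Indeed, an edge between these sets would lie in $e$, whereas $e\cap\Phi(u)=\{u\}$. Consequently, the sets
\[
B_i^0=\bigcup_{u\in X}B_i(u)\qquad(i\in[h])
\]
form an $h$-blocker for $X$, and they are disjoint from $N[X]$. From now on, availability refers to this blocker.

Call a pair $(J,w)$ \textit{active} if $w\in X$ touches $J$, the pair is not exempt, and either $w\notin J$ or no hub of $J$ lies in $N(w)\cap X$.

\step{3}{If the witness $P$ of an active pair has $|P|>T$, then for each $i$ there is a set $P_i\subseteq P\setminus N[X]$ of at least $|P|/(4ch)$ vertices, all $i$-available.}

Let the pair be $(J,w)$. If $|P|\le T_2$, then $P\subseteq\Phi(w)\setminus N[w]$, so (3) follows from (2) and genericity. Suppose $|P|>T_2$. Then $P$ is spread. Since the pair is active, each vertex of $X$ has at most $120c$ neighbours in $P$. No vertex of $\bigcup_iB_i^0$ is free, so each has at most $c$ neighbours in $P$. Hence at most
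\[
r(120c+1)+r(c+1)h^2T^6\le rT_1\le|P|/2
\]
vertices of $P$ lie in $N[X\cup\bigcup_iB_i^0]$. The remaining vertices prove (3).

\step{4}{The blocker $(B_i^0)$ has a random extension $(B_i)$, also an $h$-blocker for $X$, such that each witness $P$ as in {\rm(3)} is disjoint from a given $B_i$ with probability at most $\exp(-|P|/(4cdh)^2)$.}

Let $W$ be the union of all the sets $P_i$ from (3). Its size is bounded independently of $K$, so $\Gamma[W]$ is $d$-degenerate. Orient $\Gamma[W]$ with all out-degrees at most $d$. Independently give each vertex of $W$ at most one label, choosing each $i\in[h]$ with probability $1/(2dh)$. Obtain $B_i$ from $B_i^0$ by adding every $i$-available vertex that has label $i$ and has no out-neighbour with label $i$. The result is an $h$-blocker for $X$.

Each vertex of $P_i$ belongs to $B_i$ with probability at least $1/(4dh)$. Since $W$ avoids $N[X]$ and $P$ is spread, each vertex of $W$ has at most $c$ neighbours in $P$. So we can greedily select at least $|P_i|/(cd)$ vertices of $P_i$ with pairwise disjoint out-neighbourhoods. As $P$ is stable, the events that these vertices are added to $B_i$ depend on disjoint sets of labels. The bound in (4) follows.

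\medskip
It remains to classify the incidences $(J,u)$ with $u\in J\cap X$. We use the first of the following rules that applies.
\begin{itemize}
\item If $v(J)$ is a hub and lies in $N(u)\cap X$, then $|J|>120c\ge h_0$. The incidence, if open, goes in class (b).
\item If some hub $w$ of $J$ lies in $N(u)\cap X$, then $w\ne v(J)$ and $(J,w)$ is active. Charge the incidence to $(J,w)$.
\item If $(J,u)$ is exempt, then it is light and $J$ has no hub. So $|J|\le s$ by Lemma~\ref{lem:count}(ii), and there are at most $h/10$ such incidences at $u$. The incidence, if open, goes in class (a).
\item Otherwise $(J,u)$ is active. Charge the incidence to itself.
\end{itemize}
Each active pair receives at most $d$ charges, because $\Gamma[X]$ has maximum degree at most $d$. A charged incidence can be open only if the witness of the corresponding active pair misses some $B_i$. By (2), this is impossible for witnesses of size at most $T$. By (1), (4) and \eqref{eq:T}, the expected number of open charged incidences is at most
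\[
|X|\,dh^2\sup_{x\ge T}x^6\exp\big(-x/(4cdh)^2\big)<|X|.
\]
So in some outcome there are fewer than $|X|$ of them, and they form class (c).
\end{proof}

\section{The upper bound}\label{sec:upper}

The proof starts from a cover by at most two sets per vertex, which gives the bound $2n$ known from \cite{charbit}. We then save on a suitable set of vertices, using random sampling in the manner of Alon \cite{alon}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Put $H=\overline G$, which is triangle-free.

\step{1}{For every $U\subseteq V(G)$, we have $\cc(G)\le2n-|U|+\cc(G[U])$.}

Let $H'$ be a maximal triangle-free graph on $V(H)$ containing $H$. The $n$ sets $N_{H'}(v)$ are stable in $H$, and by maximality they cover all nonadjacent pairs of $H'$. For each $v\notin U$, the set $\{v\}\cup(N_{H'}(v)\setminus N_H(v))$ is stable in $H$, and it covers the edges of $H'$ at $v$ that are not in $H$. Every nonadjacent pair of $H$ that is still uncovered lies in $U$. Thus (1) holds.

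\medskip
Partition $V(H)$ into $P_1,\dots,P_k$ by repeatedly removing a largest stable set. A triangle-free graph on $m$ vertices has a stable set of size at least $\sqrt{m/2}$, so $k\le3\sqrt n$. The \textit{forward neighbours} of $v\in P_i$ are its neighbours in $\bigcup_{j>i}P_j$. They form a stable set, so there are at most $|P_i|$ of them.

Put $\theta=1/(128\ln n)$, and select each class independently with probability $\theta$. Let $U$ consist of the vertices $v$ whose class $P_i$ is selected and which have at most $2\theta|P_i|$ forward neighbours in selected classes. By Markov's inequality, $\mathbb E|U|\ge\theta n/2$.

\step{2}{For each selected class $P_i$, at most $(32\theta|P_i|+5)\ln n$ stable sets suffice to cover all nonadjacent pairs $u,y\in U$ with $u\in P_i$ and $y\in\bigcup_{j\ge i}P_j$.}

Put $q=1/(8\theta|P_i|+1)$. Take all of $U\cap P_i$, and take each vertex of $U$ in a later class independently with probability $q$. Then discard every vertex that has a forward neighbour among those taken. The remaining set is stable. Since the class sizes do not increase, $u$ and $y$ together have at most $4\theta|P_i|$ forward neighbours in $U$. So both remain with probability at least $q/2$. With positive probability, $\lceil4q^{-1}\ln n\rceil$ independent repetitions cover all the required pairs. Thus (2) holds.

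\medskip
By (2), the expectation of $|U|-\cc(G[U])$ is at least
\[
\frac{\theta n}2-32\theta^2n\ln n-5\theta k\ln n=\frac n{512\ln n}-O(\sqrt n).
\]
The theorem now follows from (1).
\end{proof}

For the graphs constructed for Theorem~\ref{thm:main}, take $U=A'$ in (1). Since $\Gamma$ has bounded degree, Alon's bound \cite{alon} gives $\cc(G[U])=O(\log n)$. These graphs therefore satisfy $\cc(G)\le3n/2+O(\log n)$, and a ratio above $3/2$ would need a different construction.

\end{document}
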